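\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Sym}{\mathrm{Sym}_r}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title{Graph Eigenvalues and Nearly Equiangular Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
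Sivashankar, Tang, and Wakhare proved that the $k$th largest adjacency eigenvalue of an $n$-vertex graph is at most $\alpha_kn-1$, where $\alpha_k=\frac{(k-2)\sqrt{k+1}+2}{2k(k-1)}$. Let $k\ge5$, and suppose that $\sqrt{k+1}$ is at distance $\delta>0$ from the nearest odd integer. We prove that
\[
\lambda_k(G)\le\left(\alpha_k-c\,\frac{\delta^2\log(2/\delta)}{k^{3/2}\log k}\right)n-1
\]
for an absolute constant $c>0$. For $k=4^j+1$, the saving is optimal up to a factor $O(\log k)$. We also obtain an explicit polynomial saving for every $k$ at which $\alpha_k$ is not the best constant. The previously known saving was $k^{-(4+o(1))k}$ and required $k$ to be odd. Both results come from new upper bounds on the maximal absolute projection constant. The main tools are volume sampling and a stable form of Neumann's theorem on equiangular lines.
\end{abstract}

\maketitle

\section{Introduction}

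We write $\lambda_1(G)\ge\cdots\ge\lambda_n(G)$ for the adjacency spectrum of an $n$-vertex graph $G$, and we order the eigenvalues of symmetric matrices in the same way. Hong~\cite{Hong} asked how large $\lambda_k(G)$ can be in terms of $n$. In the notation of Nikiforov~\cite{Nik}, the problem is to find
\[
c_k:=\sup\bigl\{\lambda_k(G)/|V(G)| : |V(G)|\ge k\bigr\}.
\]
Nikiforov proved that $c_k\le 1/(2\sqrt{k-1})$ for $k\ge2$ and that this is asymptotically correct. Linz~\cite{Linz} gave better constructions for small $k$, and Tang~\cite{Tang} showed that $c_3=1/3$.

The best general upper bound comes from Banach space theory. For a matrix $Q=(q_{ij})$, put $\|Q\|_1:=\sum_{i,j}|q_{ij}|$. Let $\gamma(r)$ be the supremum of $\|Q\|_1/n$ over all $n\ge r$ and all orthogonal projections $Q\in\R^{n\times n}$ of rank $r$. This is the maximal absolute projection constant of an $r$-dimensional real normed space~\cite{Basso,DL}. Der\k{e}gowska and Lewandowska~\cite{DL} proved the inequality
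\begin{equation}\label{eq:DL}
\gamma(r)\le\beta_r:=\frac{r+\sqrt{r+2}}{1+\sqrt{r+2}},
\end{equation}
first stated by K\"onig and Tomczak-Jaegermann~\cite{KT}. Sivashankar, Tang, and Wakhare~\cite{STW} then showed that, for $2\le k\le n$,
\begin{equation}\label{eq:STW}
\lambda_k(G)\le\frac{\gamma(k-1)}{2(k-1)}\,n-1\le\alpha_kn-1,
\qquad
\alpha_k:=\frac{\beta_{k-1}}{2(k-1)}.
\end{equation}
The coefficient $\alpha_k$ is smaller than Nikiforov's by $(\frac12+o(1))k^{-3/2}$.

There are at most $\binom{r+1}2$ equiangular lines in $\R^r$, and we call a system of this size \emph{maximal}. Both \eqref{eq:DL} and \eqref{eq:STW} are sharp when a maximal system exists in dimension $r=k-1$. For $r\ge4$, this requires $r+2$ to be an odd square~\cite{LS}. The only known examples with $r\ge4$ have $r=7$ or $r=23$, and infinitely many other candidates, including $47$ and $79$, have been excluded~\cite{BMV}.

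Much less is known in the remaining dimensions. Kobos~\cite{Kobos} analysed equality in \eqref{eq:DL}, and Kumar, Mohar, Mojallal, and Pragada~\cite{KMMP} proved that the maximal projection constant is attained in a finite-dimensional $\ell_\infty$ space. Such results can show that \eqref{eq:DL} is strict, but they do not estimate the gap. The only explicit gap we know of is that of~\cite{STW}: if $r\ge4$ is even and $r+2$ is not a square, then
\begin{equation}\label{eq:old-gap}
\gamma(r)\le\beta_r-\frac{r}{2(2r)^{4r+8}}.
\end{equation}

We replace this superexponentially small gap by a polynomial one, in every dimension in which there is a gap at all. Throughout, $\log$ is the natural logarithm.

\subsection*{Theorem~\ref{thm:main}}
Let $5\le k\le n$, let $G$ be a graph on $n$ vertices, and let $\delta$ be the distance from $\sqrt{k+1}$ to the nearest odd integer. If $k\ge51$ and $\delta>0$, then
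\[
\lambda_k(G)\le\left(\alpha_k-\frac{\delta^2\log(2/\delta)}{2200\,k^{3/2}\log k}\right)n-1.
\]
For every $k\ge5$ such that $\R^{k-1}$ contains no maximal equiangular system,
\[
\lambda_k(G)\le\left(\alpha_k-\frac{1}{36(k+1)^{15/2}}\right)n-1.
\]

\medskip
The first saving has order $k^{-3/2}/\log k$ whenever $\delta$ is bounded away from zero, and order at least $k^{-5/2}$ whenever $\delta>0$. For typical $k$, it is therefore within a logarithmic factor of the whole improvement of \eqref{eq:STW} over Nikiforov's bound. The hypothesis of the second statement is necessary. The exponent $3/2$ in the first statement cannot be lowered, as the next result shows.

\subsection*{Corollary~\ref{cor:sharp}}
If $r=4^j$ with $j\ge3$, then
\[
\frac{1}{4400\,r^{3/2}\log r}\le\alpha_{r+1}-c_{r+1}\le\frac1{r^{3/2}}.
\]

\medskip
We do not know how to remove the logarithm, and we do not determine any new value of $c_k$ exactly. Theorem~\ref{thm:main} follows from the corresponding estimates for $\gamma(r)$.

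\subsection*{Theorems~\ref{thm:gamma} and~\ref{thm:gamma-all}}
If $r\ge50$ and $\sqrt{r+2}$ is at distance $\delta>0$ from the nearest odd integer, then
\[
\gamma(r)\le\beta_r-\frac{\delta^2\log(2/\delta)}{1100\sqrt r\,\log r}.
\]
If $r\ge4$ and $\R^r$ contains no maximal equiangular system, then
\[
\gamma(r)\le\beta_r-\frac{1}{18(r+2)^{13/2}}.
\]

\medskip
The second estimate improves \eqref{eq:old-gap} in every dimension to which \eqref{eq:old-gap} applies.

Our starting point is the slack identity of~\cite[Appendix~B]{STW}. As in that paper, we use it to find nearly equiangular vectors and then look for an arithmetic obstruction. There, Tur\'an's theorem supplies $r+1$ vectors, and the obstruction concerns a single eigenvalue of their Seidel matrix, which can be separated from $-\sqrt{r+2}$ only by a very small amount. We carry out both steps differently. In Section~\ref{sec:sampling}, volume sampling~\cite{DRVW,Lyons} supplies almost $\binom{r+1}2$ vectors. In Section~\ref{sec:neumann}, we pass to $O(r\log r)$ of them and show that most eigenvalues of their Seidel matrix cannot cluster away from the odd integers. This is a stable version of Neumann's theorem~\cite{LS}. Its proof uses the determinant trick familiar from L\"uck's approximation theorem~\cite{Luck}. Section~\ref{sec:rigidity} proves the bound that holds in all dimensions, and Section~\ref{sec:lower} gives the lower bounds.

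\section{From projection constants to graph eigenvalues}\label{sec:reduction}

We first deduce the main theorem from the estimates for $\gamma(r)$.

\begin{theorem}\label{thm:main}
Let $5\le k\le n$, let $G$ be a graph on $n$ vertices, and let $\delta$ be the distance from $\sqrt{k+1}$ to the nearest odd integer.
\begin{enumerate}
\item[(i)] If $k\ge51$ and $\delta>0$, then
\[
\lambda_k(G)\le\left(\alpha_k-\frac{\delta^2\log(2/\delta)}{2200\,k^{3/2}\log k}\right)n-1.
\]
\item[(ii)] If $\R^{k-1}$ does not contain $\binom k2$ equiangular lines, then
\[
\lambda_k(G)\le\left(\alpha_k-\frac{1}{36(k+1)^{15/2}}\right)n-1.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $r=k-1$. For completeness, we recall the proof from~\cite{STW} of the first inequality in \eqref{eq:STW}. Let $\overline A$ be the adjacency matrix of the complement of $G$, and let $Q$ be the orthogonal projection onto the span of orthonormal eigenvectors for its $r$ smallest eigenvalues. Then
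\[
r\lambda_{n-r+1}(\overline A)\ge\tr(\overline AQ)\ge\sum_{i,j}\min(q_{ij},0)
=\frac{\1^\top Q\1-\|Q\|_1}{2}\ge-\frac{\gamma(r)}2\,n.
\]
With $J$ denoting the all-ones matrix, Weyl's inequality gives
\[
\lambda_k(G)+\lambda_{n-r+1}(\overline A)\le\lambda_2(J-I)=-1.
\]
Hence $\lambda_k(G)\le\gamma(r)n/(2r)-1$. Part (i) now follows from Theorem~\ref{thm:gamma}, and part (ii) from Theorem~\ref{thm:gamma-all}.
\end{proof}

If $5\le k\le50$ and $\delta>0$, then $k+1$ is not an odd square, so (ii) applies. Thus (i) holds for all $k\ge5$ with $\delta>0$ once $2200$ is replaced by a larger absolute constant. This is the form stated in the abstract.

\section{Slack and volume sampling}\label{sec:sampling}

Let $r\ge4$, and write
\[
s:=\sqrt{r+2},\qquad R:=\binom{r+1}2,\qquad\text{so that}\qquad\beta_r=s-\frac2{s+1}.
\]
Let $\Sym$ be the $R$-dimensional space of real symmetric $r\times r$ matrices, with inner product $\inner XY=\tr(XY)$. We write $\|\cdot\|_F$ for the Frobenius norm of a matrix or an operator.

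\begin{definition}
The \emph{$s$-defect} of a list of unit vectors $v_1,\ldots,v_K$ is
\[
\sum_{i\ne j}\bigl(s|\inner{v_i}{v_j}|-1\bigr)^2,
\]
where the sum runs over ordered pairs.
\end{definition}

The goal of this section is the following statement.

\begin{proposition}\label{prop:extract}
Let $r\ge4$ and $0\le D\le2/5$. Suppose that some orthogonal projection $Q\in\R^{n\times n}$ of rank $r$ satisfies $\|Q\|_1\ge(\beta_r-D)n$. Then, for some integer $L$ with
\[
(1-10sD)R\le L\le R,
\]
there are $L$ unit vectors in $\R^r$ whose $s$-defect is at most $4(s+1)r(r+2)^2D$.
\end{proposition}

Fix such a $Q$, and factor it as $Q=VV^\top$ with $V^\top V=I_r$. Write the nonzero rows of $V$ as $w_iu_i^\top$, with $w_i>0$ and $u_i$ a unit vector. Set
\[
P_i:=u_iu_i^\top,\qquad t_{ij}:=|\inner{u_i}{u_j}|,\qquad W:=\sum_iw_i,\qquad p_i:=\frac{w_i}W.
\]
Then $\sum_iw_i^2P_i=I_r$ and $\inner{P_i}{P_j}=t_{ij}^2$. For a function $f$ on $[0,1]$, we abbreviate $\E f(t):=\sum_{i,j}p_ip_jf(t_{ij})$, with the diagonal terms included. Put
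\[
F_2:=\E t^2-\frac1r,\qquad F_4:=\E t^4-\frac3{r(r+2)},
\]
and define two self-adjoint operators on $\Sym$ by
\[
T(X):=\sum_ip_i\inner X{P_i}P_i,\qquad T_0(X):=\frac{2X+(\tr X)I_r}{r(r+2)}.
\]
The next two lemmas restate the kernel positivity and the slack identity of~\cite{STW} in the form we need.

\begin{lemma}\label{lem:moments}
We have $F_2=\|\sum_ip_iP_i-I_r/r\|_F^2$ and $F_4=\|T-T_0\|_F^2$.
\end{lemma}

\begin{proof}
The first identity follows by expanding the square. For the second, note that
\[
\tr T^2=\E t^4,\qquad\tr(TT_0)=\sum_ip_i\inner{P_i}{T_0(P_i)}=\frac3{r(r+2)}.
\]
The operator $T_0$ has eigenvalue $1/r$ on $I_r$ and eigenvalue $2/(r(r+2))$ on the traceless matrices, which form a space of dimension $(r-1)(r+2)/2$. Therefore
\[
\tr T_0^2=\frac1{r^2}+\frac{2(r-1)}{r^2(r+2)}=\frac3{r(r+2)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:slack}
Under the hypotheses of Proposition~\ref{prop:extract},
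\[
F_4\le\frac{2(s+1)^2}{rs^3}\,D
\qquad\text{and}\qquad
\E\bigl[(1-t^4)(st-1)^2\bigr]\le\frac{4(s+1)}r\,D.
\]
\end{lemma}

\begin{proof}
Since $2w_iw_j\le w_i^2+w_j^2$,
\[
W^2\,\E t^2\le\sum_i\sum_jw_j^2t_{ij}^2=\sum_i\inner{P_i}{I_r}\le n.
\]
Also $W^2\,\E t=\|Q\|_1\ge(\beta_r-D)n$. It follows that
\begin{equation}\label{eq:ratio}
\E(\beta_rt^2-t)\le D\,\E t^2=\frac Dr+DF_2.
\end{equation}
Define
\[
h(t):=\frac{(1-t)(st-1)^2(st+s+2)}{2(s+1)^2},\qquad
\rho:=\frac{s^3}{2(s+1)^2},\qquad
\tau:=\frac s2-\frac{3s+2}{(s+1)^2}.
\]
Expanding $h$ and using $r=s^2-2$ gives
\[
h(t)=\frac{s+2}{2(s+1)^2}-t+(\beta_r-\tau)t^2-\rho t^4,
\qquad
\frac\tau r+\frac{3\rho}{r(r+2)}=\frac{s+2}{2(s+1)^2}.
\]
Consequently,
\[
\E(\beta_rt^2-t)=\tau F_2+\rho F_4+\E h(t).
\]
The quantity $\tau$ increases with $s$ and exceeds $2/5$ at $s=\sqrt6$, so $\tau\ge D$. Since $F_2\ge0$, inequality \eqref{eq:ratio} yields
\[
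\rho F_4+\E h(t)\le\frac Dr.
\]
Both terms on the left are nonnegative, so each is at most $D/r$. This proves the first claim. For $0\le t\le1$, we have
\[
(1+t)(1+t^2)\le2(1+t)\le\frac{2(st+s+2)}{s+1}.
\]
Thus $(1-t^4)(st-1)^2\le4(s+1)h(t)$, which proves the second claim.
\end{proof}

Because of the factor $1-t^4$, the second estimate says nothing about nearly parallel pairs. However, $1-t_{ij}^4$ is exactly the squared area of the parallelogram spanned by $P_i$ and $P_j$. If we choose indices with probability proportional to a squared volume, the same factor appears in the probability of choosing a given pair.

\begin{proof}[Proof of Proposition~\ref{prop:extract}]
Put $\omega:=1/(r(r+2))$, and let $L$ be the number of eigenvalues of $T$ that are at least $\omega$. We have $T_0\succeq2\omega I$. Hence each of the other $R-L$ members $X$ of an orthonormal eigenbasis of $T$ satisfies $\inner{(T_0-T)X}X>\omega$. By Lemmas~\ref{lem:moments} and~\ref{lem:slack},
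\[
R-L\le\frac{F_4}{\omega^2}\le2rs(s+1)^2D=4s\,\frac{s+1}{s-1}\,RD\le10sRD.
\]
If $L\le1$, there is nothing more to prove, so assume that $L\ge2$.

Let $X_1,\ldots,X_L$ be orthonormal eigenvectors of $T$ with eigenvalues $\mu_1,\ldots,\mu_L\ge\omega$. Define $\Phi:\Sym\to\R^L$ by
\[
\Phi(X):=\bigl(\mu_\ell^{-1/2}\inner X{X_\ell}\bigr)_{\ell=1}^L.
\]
Let $Y$ be the matrix with columns $y_i:=\sqrt{p_i}\,\Phi(P_i)$. The definition of $T$ gives $YY^\top=I_L$. For an $L$-element set $\cI$ of indices, let $Y_\cI$ be the corresponding square submatrix. If $Z=\diag(z_i)$, the Cauchy--Binet formula gives
\[
\sum_\cI(\det Y_\cI)^2\prod_{i\in\cI}(1+z_i)=\det(I_L+YZY^\top)=\det(I+ZY^\top Y).
\]
The constant terms show that the numbers $(\det Y_\cI)^2$ form a probability distribution. Choose $\cI$ from this distribution. For $i\ne j$, the coefficients of $z_iz_j$ show that
\[
\mathbb P(i,j\in\cI)=\|y_i\|^2\|y_j\|^2-\inner{y_i}{y_j}^2.
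\]
This is the squared area spanned by $y_i$ and $y_j$. The map $\Phi$ has operator norm at most $\omega^{-1/2}$, so it multiplies areas by at most $\omega^{-1}$. Therefore
\[
\mathbb P(i,j\in\cI)\le\omega^{-2}p_ip_j(1-t_{ij}^4).
\]
By Lemma~\ref{lem:slack}, the expected $s$-defect of $(u_i)_{i\in\cI}$ is at most
\[
\omega^{-2}\,\E\bigl[(1-t^4)(st-1)^2\bigr]\le4(s+1)r(r+2)^2D.
\]
Some choice of $\cI$ does at least this well.
\end{proof}

\section{A stable Neumann theorem and the projection constant bound}\label{sec:neumann}

Neumann's theorem states that if more than $2r$ equiangular lines in $\R^r$ have common cosine $1/s$, then $s$ is an odd integer~\cite{LS}. We prove a version for lines that are equiangular only on average.

Given unit vectors $v_1,\ldots,v_K$, let $S$ be their Seidel matrix. That is, $S_{ii}=0$, and for $i\ne j$ we put $S_{ij}=1$ if $\inner{v_i}{v_j}\ge0$ and $S_{ij}=-1$ otherwise. Define $M$ and $E$ by
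\begin{equation}\label{eq:M}
M:=\bigl(s\inner{v_i}{v_j}\bigr)_{i,j=1}^K=sI+S+E.
\end{equation}
Then $E$ is symmetric with zero diagonal, and $\|E\|_F^2$ is the $s$-defect. In the next theorem, $s$ need not equal $\sqrt{r+2}$.

\begin{theorem}\label{thm:neumann}
Let $s\ge1$ be a real number at distance $\delta>0$ from the nearest odd integer, and put $\Lambda:=\log(2/\delta)$. Let $m,r$ be positive integers, put $K:=m+r+1$, and suppose that
\[
m\Lambda\ge2(r+1)\log(K+s).
\]
Then any $K$ unit vectors in $\R^r$ have $s$-defect at least $\frac3{25}\delta^2m$.
\end{theorem}

\begin{proof}
Let $a$ be a positive odd integer with $|s-a|=\delta$. Since $\delta\le1$, we have $\Lambda\ge\log2$. The symmetric matrix
\[
B:=\tfrac12(aI+S-J)
\]
has integer entries, and by \eqref{eq:M},
\[
2B+(s-a)I=(M-J)-E.
\]
The matrix $M-J$ has rank at most $r+1$, so at least $m$ of its eigenvalues vanish. The Hoffman--Wielandt inequality~\cite[Section~6.3]{HJ} states that
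\[
\sum_i\bigl(\lambda_i(X)-\lambda_i(Y)\bigr)^2\le\|X-Y\|_F^2
\]
for symmetric $X$ and $Y$. We can therefore list the eigenvalues of $B$ as $\nu_1,\ldots,\nu_K$ in such a way that the numbers $e_i:=2\nu_i+s-a$ satisfy
\begin{equation}\label{eq:HW}
\sum_{i=1}^me_i^2\le\|E\|_F^2.
\end{equation}

Put $\ell(\nu):=\log|\nu|$ for $\nu\ne0$, and $\ell(0):=0$. Up to sign, the product of the nonzero eigenvalues of $B$ is a nonzero coefficient of its characteristic polynomial. It is thus a nonzero integer, and $\sum_{i=1}^K\ell(\nu_i)\ge0$. Every row of $B$ has absolute sum at most $K-1+(a-1)/2\le K+s$, so $\ell(\nu_i)\le\log(K+s)$ for all $i$. Hence
\begin{equation}\label{eq:log-lower}
\sum_{i=1}^m\ell(\nu_i)\ge-(r+1)\log(K+s)\ge-\frac{m\Lambda}2.
\end{equation}

On the other hand, we claim that
\begin{equation}\label{eq:log-upper}
\ell(\nu_i)\le\Lambda\left(\frac{|e_i|}{\delta\log2}-1\right).
\end{equation}
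If $\nu_i=0$, then $|e_i|=\delta$ and the right side is positive. Otherwise, $|\nu_i|\le(\delta+|e_i|)/2$ gives
\[
\ell(\nu_i)\le-\Lambda+\log\left(1+\frac{|e_i|}\delta\right)\le-\Lambda+\frac{|e_i|}\delta,
\]
and \eqref{eq:log-upper} follows from $\Lambda\ge\log2$.

Summing \eqref{eq:log-upper} over $i\le m$ and comparing with \eqref{eq:log-lower}, we obtain
\[
\sum_{i=1}^m|e_i|\ge\frac{\log2}2\,\delta m.
\]
By \eqref{eq:HW} and the Cauchy--Schwarz inequality,
\[
\|E\|_F^2\ge\frac{(\log2)^2}4\,\delta^2m\ge\frac3{25}\,\delta^2m.\qedhere
\]
\end{proof}

The lower bound in Theorem~\ref{thm:neumann} is linear in the number of vectors, while the defect of a random subset is quadratic in its size. We therefore apply the theorem to a subset that is about as small as its hypothesis allows. From now on, $s=\sqrt{r+2}$ again.

\begin{theorem}\label{thm:gamma}
Let $r\ge50$, and suppose that $\sqrt{r+2}$ is at distance $\delta>0$ from the nearest odd integer. Then
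\[
\gamma(r)\le\beta_r-\frac{\delta^2\log(2/\delta)}{1100\sqrt r\,\log r}.
\]
\end{theorem}

\begin{proof}
Let $a$ be a nearest odd integer to $s$, and put $\Lambda:=\log(2/\delta)$. Since $s^2-a^2$ is a nonzero integer,
\begin{equation}\label{eq:delta}
\delta=\frac{|s^2-a^2|}{s+a}\ge\frac1{2s+1}.
\end{equation}
Thus $\log2\le\Lambda\le\log(4s+2)\le\log r$. Set
\[
D:=\frac{\delta^2\Lambda}{1100\sqrt r\,\log r}\le\frac1{1100\sqrt r},
\]
and suppose that some rank-$r$ orthogonal projection of order $n$ has $\|Q\|_1\ge(\beta_r-D)n$. We have $10sD\le1/100$. Proposition~\ref{prop:extract} therefore gives
\[
L\ge0.495\,r(r+1)
\]
unit vectors with $s$-defect at most $4(s+1)r(r+2)^2D$, where $L\le R$.

Choose
\[
m:=\left\lceil\frac{4(r+1)\log r}\Lambda\right\rceil,\qquad K:=m+r+1.
\]
Since $\Lambda\le\log r$ and $r\ge50$,
\begin{equation}\label{eq:m}
4(r+1)\le m\le\frac{(4r+5)\log r}\Lambda\le\frac{4.1\,r\log r}\Lambda\le6r\log r.
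\end{equation}
In particular, $K\le5m/4$. Moreover, $6\log r+1\le0.495r$ for $r\ge50$, so
\[
K\le(r+1)(6\log r+1)\le L.
\]

A uniformly random $K$-element subset of the $L$ vectors contains a given pair with probability at most $(K/L)^2$. Hence some such subset has $s$-defect at most
\[
\frac{K^2}{L^2}\cdot4(s+1)r(r+2)^2D
\le\frac4{0.495^2}\cdot\frac{s+1}{\sqrt r}\left(\frac{r+2}{r+1}\right)^2\frac{K^2D}{\sqrt r}
\le\frac{20K^2D}{\sqrt r}
\le\frac{125\,m^2D}{4\sqrt r}.
\]
For the middle inequality, the coefficient of $K^2D/\sqrt r$ decreases with $r$ and is less than $19.8$ at $r=50$.

Since $K+s\le R+s\le r^2$, we have $m\Lambda\ge4(r+1)\log r\ge2(r+1)\log(K+s)$. By Theorem~\ref{thm:neumann}, the same subset has $s$-defect at least $3\delta^2m/25$. Comparing the two estimates and using \eqref{eq:m}, we find that
\[
D\ge\frac{12}{3125}\cdot\frac{\delta^2\sqrt r}m
\ge\frac{12}{3125\cdot4.1}\cdot\frac{\delta^2\Lambda}{\sqrt r\,\log r}
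\ge\frac{\delta^2\Lambda}{1068\sqrt r\,\log r}.
\]
This contradicts the definition of $D$.
\end{proof}

\begin{corollary}\label{cor:uniform}
If $r\ge50$ and $r+2$ is not an odd square, then
\[
\gamma(r)\le\beta_r-\frac1{11000\,r^{3/2}}
\qquad\text{and}\qquad
c_{r+1}\le\alpha_{r+1}-\frac1{22000\,r^{5/2}}.
\]
\end{corollary}

\begin{proof}
The function $x^2\log(2/x)$ is increasing on $(0,1]$. By \eqref{eq:delta} and the bound $(2s+1)^2\le5r$,
\[
\delta^2\log(2/\delta)\ge\frac{\log(4s+2)}{(2s+1)^2}\ge\frac{\log r}{10r}.
\]
Now apply Theorem~\ref{thm:gamma} and the first inequality in \eqref{eq:STW}.
\end{proof}

\section{Rigidity of maximal equiangular systems}\label{sec:rigidity}

Theorem~\ref{thm:gamma} leaves out small $r$ and the dimensions in which $r+2$ is an odd square. We treat these cases together by showing that $R$ sufficiently accurate vectors can be replaced by exact ones.

\begin{theorem}\label{thm:gamma-all}
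Let $r\ge4$. If $\R^r$ does not contain $\binom{r+1}2$ equiangular lines, then
\[
\gamma(r)\le\beta_r-\frac1{18(r+2)^{13/2}}.
\]
\end{theorem}

\begin{proof}
Put $D:=1/(18s^{13})$, and suppose that some rank-$r$ orthogonal projection of order $n$ has $\|Q\|_1\ge(\beta_r-D)n$. Since $R\le s^4/2$, we have $10sDR<1$, so Proposition~\ref{prop:extract} holds with $L=R$. Also
\[
(s+1)r<s^3\left(1+\frac1s-\frac2{s^2}\right)\le\frac98s^3.
\]
The resulting $R$ vectors thus have $s$-defect less than $\frac92s^7D=1/(4s^6)$. Lemma~\ref{lem:rigid} below now gives $R$ equiangular lines in $\R^r$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $r\ge4$. If there are $R$ unit vectors in $\R^r$ with $s$-defect less than $1/(4s^6)$, then $\R^r$ contains $R$ equiangular lines.
\end{lemma}

\begin{proof}
Call the vectors $v_1,\ldots,v_R$, let $U$ be the matrix having them as columns, and put $P_i:=v_iv_i^\top$. With the notation of \eqref{eq:M},
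\[
\varepsilon:=\|E\|_F<\frac1{2s^3}<\frac1{10}.
\]

We first show that the vectors almost form a tight frame. Write
\[
(M_{ij}^2)_{i,j=1}^R=(r+1)I+J+H.
\]
Then $H_{ii}=0$ and $H_{ij}=2S_{ij}E_{ij}+E_{ij}^2$, so $\|H\|_F\le2.1\varepsilon<1$. The Gram matrix of $P_1,\ldots,P_R$ is $s^{-2}(M_{ij}^2)$, and its eigenvalues are therefore at least $r/s^2\ge2/3$. Because $\dim\Sym=R$, the operator $X\mapsto\sum_i\inner X{P_i}P_i$ has the same eigenvalues. Hence
\begin{equation}\label{eq:frame}
\sum_{i=1}^R\inner X{P_i}^2\ge\frac23\|X\|_F^2\qquad(X\in\Sym).
\end{equation}
Take $X:=s^2\bigl(UU^\top-\frac RrI_r\bigr)$. Since $s^2R/r=R+r+1$,
\[
\inner X{P_i}=\sum_jM_{ij}^2-(R+r+1)=(H\1)_i.
\]
By \eqref{eq:frame} and $R\le s^4/2$,
\[
\|X\|_F\le\sqrt{3R/2}\,\|H\|_F\le2s^2\varepsilon.
\]

Next we show that $S$ satisfies an exact quadratic equation. Put $\theta:=sR/r$ and $\kappa:=\theta-2s=s(r-3)/2$. As $M=sU^\top U$, we have $M^2-\theta M=U^\top XU$. Substituting \eqref{eq:M} and reading off an entry with $i\ne j$ gives
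\[
(S^2)_{ij}-\kappa S_{ij}=v_i^\top Xv_j-(SE+ES)_{ij}-(E^2)_{ij}+\kappa E_{ij}.
\]
If $E_i$ denotes the $i$th row of $E$, then
\[
|(SE+ES)_{ij}|\le\sqrt R\,\bigl(\|E_i\|+\|E_j\|\bigr)\le\sqrt{2R}\,\varepsilon\le s^2\varepsilon.
\]
Using $s\ge\sqrt6$, we obtain
\[
\bigl|S_{ij}(S^2)_{ij}-\kappa\bigr|
\le2s^2\varepsilon+s^2\varepsilon+\varepsilon^2+\tfrac12s^3\varepsilon
\le2s^3\varepsilon<1.
\]
Each number $S_{ij}(S^2)_{ij}$ is a sum of $R-2$ signs, so these integers all have the same parity. They lie in an open interval of length $2$, and hence they share a common value $\kappa'$. Therefore
\[
S^2=\kappa'S+(R-1)I.
\]

The roots of $x^2-\kappa'x-(R-1)$ have opposite signs. Denote the negative one by $-b$. Since $S=M-sI-E$ and $M$ has rank at most $r$, Weyl's inequality shows that at least $R-r$ eigenvalues of $S$ lie within $\varepsilon$ of $-s$. All of them equal $-b$, and $b>2$. Thus $I+S/b$ is positive semidefinite of rank at most $r$. It is the Gram matrix of $R$ unit vectors in $\R^r$ with pairwise inner products $\pm1/b$.
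\end{proof}

\section{Lower bounds from mutually unbiased bases}\label{sec:lower}

We use the two-graph blowup of~\cite[Section~5]{STW}, with equal weights.

\begin{lemma}\label{lem:double}
Let $B$ be a symmetric $N\times N$ matrix with entries $\pm1$ and unit diagonal, and let $1\le r\le N$. Then $c_{r+1}\ge\lambda_r(B)/(2N)$.
\end{lemma}

\begin{proof}
The matrix
\[
C:=\frac12\begin{pmatrix}J+B&J-B\\J-B&J+B\end{pmatrix}
\]
has entries in $\{0,1\}$ and unit diagonal. It acts as $J$ on vectors $(x,x)$ and as $B$ on vectors $(x,-x)$. Since $\lambda_1(J)=N\ge\lambda_r(B)$, we have $\lambda_{r+1}(C)\ge\lambda_r(B)$. Let $J_t$ be the all-ones matrix of order $t$. Then $C\otimes J_t-I$ is the adjacency matrix of a graph on $2Nt$ vertices whose $(r+1)$st eigenvalue is at least $t\lambda_r(B)-1$. Let $t\to\infty$.
\end{proof}

A maximal equiangular system in $\R^r$ has common cosine $1/s$ and forms a tight frame~\cite{LS}. Its Seidel matrix $S$ then satisfies $\lambda_r(I+S)=sR/r-s+1$, and Lemma~\ref{lem:double} gives $c_{r+1}\ge\alpha_{r+1}$, as observed in~\cite{STW}. So the hypothesis of Theorem~\ref{thm:main}(ii) holds precisely when $c_k<\alpha_k$.

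Two orthonormal bases of $\R^r$ are \emph{mutually unbiased} if all inner products between them equal $\pm1/\sqrt r$. When $r$ is a power of $4$, Kerdock codes provide $r/2+1$ pairwise mutually unbiased bases of $\R^r$; see~\cite{CCKS}. De Caen~\cite{deCaen} used closely related structures to build large equiangular systems. They also give graphs that come close to our upper bound.

\begin{proposition}\label{prop:kerdock}
If $r=4^j$ with $j\ge1$, then $c_{r+1}\ge\dfrac{\sqrt r}{2(r+2)}$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the Gram matrix of the $N=r(r+2)/2$ vectors in $r/2+1$ mutually unbiased bases, listed one basis at a time. It has eigenvalue $r/2+1$ with multiplicity $r$. The matrix
\[
B:=\sqrt r\,(\Gamma-I)+I_{r/2+1}\otimes J_r
\]
has entry $1$ for two vectors of the same basis, including on the diagonal, and entry $\pm1$ elsewhere. Its second summand is positive semidefinite, so $\lambda_r(B)\ge r^{3/2}/2$. Apply Lemma~\ref{lem:double}.
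\end{proof}

\begin{corollary}\label{cor:sharp}
If $r=4^j$ with $j\ge3$, then
\[
\frac1{4400\,r^{3/2}\log r}\le\frac{\beta_r-\gamma(r)}{2r}\le\alpha_{r+1}-c_{r+1}\le\frac1{r^{3/2}}.
\]
\end{corollary}

\begin{proof}
Since $2^j<s<2^j+2^{-j}$, we have $7/8\le\delta\le1$, and so $\delta^2\log(2/\delta)\ge1/2$. Theorem~\ref{thm:gamma} gives the first inequality, and \eqref{eq:STW} gives the second. By Bernoulli's inequality,
\[
\frac{r^{3/2}}{r+2}=s\left(1-\frac2{s^2}\right)^{3/2}\ge s-\frac3s.
\]
Proposition~\ref{prop:kerdock} therefore yields
\[
\alpha_{r+1}-c_{r+1}\le\frac1{2r}\left(\frac3s-\frac2{s+1}\right)=\frac{s+3}{2rs(s+1)}\le\frac1{rs}\le\frac1{r^{3/2}}.\qedhere
\]
\end{proof}

\section{Discussion}

\subsection{The order of the gap}
It is natural to ask whether there is an absolute constant $c>0$ such that
\[
\gamma(r)\le\beta_r-\frac c{\sqrt r}
\]
whenever $\R^r$ contains no maximal equiangular system. By Corollary~\ref{cor:sharp}, this would be optimal up to the value of $c$. Our results fall short of it in two ways. First, the integrality argument in Theorem~\ref{thm:neumann} needs many small eigenvalues to outweigh $r+1$ eigenvalues of polynomial size, and this costs a factor $\log r$. Second, the gap we prove shrinks as $\sqrt{r+2}$ approaches an odd integer. It has order $r^{-3/2}$ next to the dimensions in which $r+2$ is an odd square, and $r^{-13/2}$ in those dimensions. Removing the hypothesis on maximal systems for large $r$ would settle the open question of whether there are only finitely many such systems.

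\subsection{Small values of \texorpdfstring{$k$}{k}}
Combined with the nonexistence results in~\cite{BMV,LS}, Theorem~\ref{thm:main} gives an explicit improvement of \eqref{eq:STW} for every $5\le k\le119$ other than $8$ and $24$. We have not optimized the constants, and these improvements are numerically small. In particular, they do not approach the values $\gamma(6)=16/7$ and $\gamma(8)=8/3$ conjectured in~\cite{DL26}.

\subsection{Sums of eigenvalues}
It is shown in~\cite[Section~6.2]{STW} that
\[
\lambda_1(G)+\cdots+\lambda_k(G)\le\frac{1+\gamma(k)}2\,n-k
\]
for every graph $G$ on $n\ge k$ vertices. Theorems~\ref{thm:gamma} and~\ref{thm:gamma-all}, applied with $r=k$, therefore also sharpen the explicit bound on this sum given there.

\begin{thebibliography}{99}

\bibitem{BMV}
E.~Bannai, A.~Munemasa, and B.~Venkov, \emph{The nonexistence of certain tight spherical designs}, St. Petersburg Math. J. \textbf{16} (2005), 609--625.

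\bibitem{Basso}
G.~Basso, \emph{Computation of maximal projection constants}, J. Funct. Anal. \textbf{277} (2019), 3560--3585.

\bibitem{CCKS}
A.~R. Calderbank, P.~J. Cameron, W.~M. Kantor, and J.~J. Seidel, \emph{$\mathbb Z_4$-Kerdock codes, orthogonal spreads, and extremal Euclidean line-sets}, Proc. London Math. Soc. \textbf{75} (1997), 436--480.

\bibitem{deCaen}
D.~de~Caen, \emph{Large equiangular sets of lines in Euclidean space}, Electron. J. Combin. \textbf{7} (2000), R55.

\bibitem{DL}
B.~Der\k{e}gowska and B.~Lewandowska, \emph{A simple proof of the Gr\"unbaum conjecture}, J. Funct. Anal. \textbf{285} (2023), 109950.

\bibitem{DL26}
B.~Der\k{e}gowska and B.~Lewandowska, \emph{Maximal projection constants and extremal vector configurations: some conjectures and examples}, arXiv:2608.08695 (2026).

\bibitem{DRVW}
A.~Deshpande, L.~Rademacher, S.~Vempala, and G.~Wang, \emph{Matrix approximation and projective clustering via volume sampling}, Theory Comput. \textbf{2} (2006), 225--247.

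\bibitem{Hong}
Y.~Hong, \emph{Bounds of eigenvalues of graphs}, Discrete Math. \textbf{123} (1993), 65--74.

\bibitem{HJ}
R.~A. Horn and C.~R. Johnson, \emph{Matrix analysis}, 2nd ed., Cambridge University Press, 2013.

\bibitem{Kobos}
T.~Kobos, \emph{Spaces with the maximal projection constant revisited}, arXiv:2505.24526 (2025).

\bibitem{KT}
H.~K\"onig and N.~Tomczak-Jaegermann, \emph{Norms of minimal projections}, J. Funct. Anal. \textbf{119} (1994), 253--280.

\bibitem{KMMP}
H.~Kumar, B.~Mohar, S.~A. Mojallal, and S.~Pragada, \emph{Stability of maximal relative projection constants}, arXiv:2609.03200 (2026).

\bibitem{LS}
P.~W.~H. Lemmens and J.~J. Seidel, \emph{Equiangular lines}, J. Algebra \textbf{24} (1973), 494--512.

\bibitem{Linz}
W.~Linz, \emph{Improved lower bounds on the extrema of eigenvalues of graphs}, Graphs Combin. \textbf{39} (2023).

\bibitem{Luck}
W.~L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. \textbf{4} (1994), 455--481.

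\bibitem{Lyons}
R.~Lyons, \emph{Determinantal probability measures}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{98} (2003), 167--212.

\bibitem{Nik}
V.~Nikiforov, \emph{Extrema of graph eigenvalues}, Linear Algebra Appl. \textbf{482} (2015), 158--190.

\bibitem{STW}
V.~Sivashankar, Q.~Tang, and T.~Wakhare, \emph{Graph eigenvalues and projection constants}, arXiv:2608.02429 (2026).

\bibitem{Tang}
Q.~Tang, \emph{A sharp upper bound on the third adjacency eigenvalue of a graph}, arXiv:2603.21181 (2026).

\end{thebibliography}

\end{document}
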